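\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\fun}{C^{\infty}}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\at}{{\tilde a}}
\newcommand{\At}{{\tilde A}}
\newcommand{\Ph}{\widehat P}
\newcommand{\Mh}{\widehat M}

\title{Symplectic Realizations of Higher Poisson Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khudaverdian and Voronov showed that the Legendre transformation identifies non-degenerate higher Poisson structures with closed non-degenerate inhomogeneous forms. We remove the non-degeneracy assumption on the Poisson side. Every higher Poisson structure on a supermanifold $M$ is obtained, with all brackets preserved exactly, from such a form on a neighborhood of $M$ in $T^*M$, or in $T^*M\times\RR^{0|1}$ if there is a bracket without arguments. The form solves an explicit Hamilton--Jacobi equation. In the first case we also prove uniqueness, which extends the one-to-one correspondence between brackets and forms to degenerate structures.
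\end{abstract}

\section{Introduction}

A Poisson bracket on a manifold $M$ comes from a symplectic form on $M$ only if its tensor is invertible. By a theorem of Karasev~\cite{karasev} and Weinstein~\cite{weinstein}, however, it always comes from a symplectic form on a larger manifold: there are a symplectic manifold $S$ and a surjective submersion $s\co S\to M$ such that
\begin{equation}\label{eq.classical}
   \{s^*f,s^*g\}_S=s^*\{f,g\}_M\,.
\end{equation}
This is called a symplectic realization. Crainic and M\u{a}rcu\c{t}~\cite{cm} gave a global formula for one, with $S$ a neighborhood of $M$ in $T^*M$.

A \emph{higher Poisson structure} on a supermanifold $M$ is an even function $P$ on $\Pi T^*M$ with vanishing Schouten square. It defines brackets
\begin{equation}\label{eq.brackets}
   \{f_1,\ldots,f_n\}_P=[\ldots[P,f_1],\ldots,f_n]|_M\,,\qquad n=0,1,2,\ldots,
\end{equation}
which form an $L_\infty$-algebra~\cite{derived}. We call $P$ \emph{flat} if $P|_M=0$. Khudaverdian and Voronov~\cite{kv} found that the Legendre transform $\check P$ of a non-degenerate even $P$, an inhomogeneous form on $M$, satisfies
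\begin{equation}\label{eq.kv}
   \f_P^*(d\check P)=-\frac12\,[P,P]\,,
\end{equation}
where $\f_P$ is the fiberwise gradient of $P$. Thus non-degenerate higher Poisson structures correspond to closed non-degenerate forms, which they called homotopy symplectic. For a degenerate $P$ the form $\check P$ is not available.

We obtain three results, none of which restricts the rank of $P$. The first is that every higher Poisson structure is induced by a homotopy symplectic form on a manifold $S$ fibered over $M$, so that~\eqref{eq.classical} holds exactly for the brackets with any number of arguments (Theorems~\ref{thm.main} and~\ref{thm.curved}). One can take $\dim S=2\dim M$ for flat $P$ and $\dim S=2\dim M+0|1$ in general, and neither bound can be lowered for all $M$ and $P$. In the flat case there is also an extension of~\eqref{eq.kv}. The second is that for flat $P$ a realization with a Lagrangian section is unique up to a canonical transformation, so the correspondence between brackets and forms is again one-to-one (Theorem~\ref{thm.unique}). The third is that the higher brackets of a flat $P$ admit an $L_\infty$-morphism, with linear term $s^*$, to the differential Poisson algebra of an ordinary symplectic supermanifold (Theorem~\ref{thm.strict}).

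Let us compare this with other work that followed~\cite{kv}. The non-degenerate correspondence was established for derived stacks, with non-degeneracy understood on cohomology, by Calaque, Pantev, To\"en, Vaqui\'e and Vezzosi~\cite{cptvv} and by Pridham~\cite{pridham}. A noncommutative version is in~\cite{ktv}, and the question on Koszul brackets raised in~\cite{kv} was answered in~\cite{kv2}. For degenerate structures the closest result known to us is that of Tomi\'c~\cite{tomic}: $n$-shifted Poisson structures on a derived scheme locally of finite presentation are equivalent to its formal $(n+1)$-shifted Lagrangian thickenings. Such thickenings are sometimes also called symplectic realizations. Their counterpart here is the zero section of the odd symplectic manifold $\Pi T^*M$, and our $S$ should be compared with its derived self-intersection. That theory is algebraic and formal, holds up to coherent homotopy, and has no $0$-bracket. We work with smooth forms on open sets, allow a $0$-bracket, and preserve the brackets strictly.

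The method owes its starting point to Frejlich and M\u{a}rcu\c{t}~\cite{fm} (see also~\cite{meinrenken}), who proved the formula of~\cite{cm} by a flow preserving the pull-back of a Dirac structure. We also use the description of Dirac structures as Lagrangian $Q$-submanifolds~\cite{severa,roytenberg} and Moser's deformation argument~\cite{moser}. Hamilton--Jacobi equations were applied to homotopy Poisson structures by Voronov~\cite{nonlinear}. The new difficulty is that the spray of a higher Poisson structure is a multivector field. It has no flow on $T^*M$, and averaging a $2$-form along a flow must be replaced by solving a non-linear equation.

About terminology: `manifold' means a smooth real supermanifold, Hausdorff and second countable. Forms and multivector fields are smooth functions on open subsets of $\Pi TM$ and $\Pi T^*M$, not necessarily polynomial along the fibers. A tilde denotes parity, and partial derivatives are left derivatives.

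\section{Main constructions}

Let $N$ be a manifold with coordinates $z^A$, and let $dz^A$ and $z^*_A$ be the fiber coordinates on $\Pi TN$ and $\Pi T^*N$. For an even multivector field $P$ we put $P^A=(-1)^{\At+1}\p P/\p z^*_A$. The letter $\delta$ will denote an even variation; it commutes with $d$ and produces no signs. Thus $\delta P=\delta z^A\,\p_AP+P^A\,\delta z^*_A$. Our convention for the Schouten bracket is
\begin{equation}\label{eq.schouten}
  [P,z^A]=P^A\,,\qquad [P,z^*_A]=-(-1)^{\At}\p_AP\,,\qquad\text{so that}\qquad [P,P]=2P^A\p_AP\,.
\end{equation}
Following~\cite{kv}, we attach to $P$ and to an even form $\om$ the maps $\f_P\co\Pi T^*N\to\Pi TN$ and $\psi_\om\co\Pi TN\to\Pi T^*N$ given by $\f_P^*dz^A=P^A$ and $\psi_\om^*z^*_A=\p\om/\p dz^A$. If one of them is invertible, the relation $\om+P=dz^Az^*_A$ on its graph defines the Legendre transform, and the other map is then its inverse.

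A \emph{homotopy symplectic form} will mean a closed even form $\om$ such that $\psi_\om$ maps its domain diffeomorphically onto a neighborhood of the zero section. These are precisely the Legendre transforms of non-degenerate higher Poisson structures. (The domain of $\om$ is a neighborhood of the graph of the unary bracket, and we do not require it to contain the zero section of $\Pi TN$.)

For a submersion $s\co S\to M$, let $C=s^*\Pi T^*M\subset\Pi T^*S$ be the annihilator of the fibers, and $c\co C\to\Pi T^*M$ the projection.

\begin{de}
A \emph{realization} of an even multivector field $P$ on $M$ is a surjective submersion $s\co S\to M$ with a homotopy symplectic form $\om$ on $S$ whose Legendre transform $\Ph$ satisfies $\Ph|_C=c^*P$ near the zero section.
\end{de}

Take fibered coordinates $x,y$ on $S$, with antimomenta $\xi,\eta$. Then $C$ is given by $\eta=0$, and the condition reads $\Ph(x,y,\xi,0)=P(x,\xi)$. For functions of $x$, formula~\eqref{eq.brackets} involves only derivatives of $\Ph$ in $\xi$. Hence for a realization
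\[
   \{s^*f_1,\ldots,s^*f_n\}_{\Ph}=s^*\{f_1,\ldots,f_n\}_P\qquad\text{for all } n\geqslant0\,.
\]

It is convenient to treat forms and multivector fields as submanifolds of one space. Put $\TT N=\Pi T(\Pi T^*N)$, with its de Rham differential $d$, and set $p_A=(-1)^{\At}dz^*_A$. The invariant expression
\begin{equation}\label{eq.liouville}
   d(\delta z^A\,z^*_A)=\delta z^A\,p_A+\delta(dz^A)\,z^*_A
\end{equation}
identifies $\TT N$ with $T^*(\Pi TN)$, the momenta conjugate to $z^A$ and $dz^A$ being $p_A$ and $z^*_A$ (compare~\cite{mx}). The field $d$ preserves~\eqref{eq.liouville}. So it is the cotangent lift of the de Rham differential of $N$, with Hamiltonian $\Sigma=dz^Ap_A$. An even form and an even multivector field define Lagrangian submanifolds
\[
  L_\om=\Bigl\{z^*_A=\der{\om}{dz^A}\,,\ p_A=\p_A\om\Bigr\}\,,\qquad
  L_P=\bigl\{dz^A=P^A\,,\ p_A=-\p_AP\bigr\}\,,
\]
which coincide if $\om$ and $P$ are Legendre transforms of each other. The restrictions of $\Sigma$ to them are $d\om$ and $-\frac12[P,P]$, which explains~\eqref{eq.kv}.

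We shall use three standard facts.
\begin{itemize}
\item[(A)] If a function vanishes on a Lagrangian submanifold, its Hamiltonian vector field is tangent to it. In particular, $d$ is tangent to every Lagrangian submanifold of $\TT N$ on which $\Sigma=0$.
\item[(B)] (Method of characteristics.) Let $\Phi_t$ be the flow of an even Hamiltonian $h(q,p)$ on a cotangent bundle, defined by $\delta h=\dot q\,\delta p-\delta q\,\dot p$. Suppose $\Phi_t(L_{\om_0})$ projects diffeomorphically onto an open set of the base for $0\leqslant t\leqslant1$. Then $\Phi_t(L_{\om_0})=L_{\om_t}$, where $\om_t$ is the unique solution of $\p_t\om_t+h|_{L_{\om_t}}=0$ with initial value $\om_0$. It is obtained by adding to $\om_0$ the integral of $\dot q\,p-h$ along the trajectories.
\item[(C)] A map which embeds a submanifold and is a local diffeomorphism at its points is a diffeomorphism of a neighborhood of it onto an open set. For a family of maps with parameters in a compact cube, the neighborhood can be chosen independently of the parameters.
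\end{itemize}

Now let $P$ be an even multivector field on $M$, defined on a fiberwise star-shaped open neighborhood $U$ of the zero section, for instance on all of $\Pi T^*M$. Take $S=T^*M$; we shall shrink it around $M$ without changing the notation. Let $x^a,y_a$ be its coordinates and $\xi_a,\eta^a$ their antimomenta. Put
\[
   \lambda=dx^ay_a\,,\qquad v_a=(-1)^{\at+1}dy_a\,,\qquad\text{so that}\qquad d\lambda=dx^av_a\,,\quad dy_a\,\eta^a=\eta^av_a\,.
\]
At $y=0$ both $v_a$ and $\xi_a$ transform as $x^*_a$. Let $Y\subset\Pi TS$ be given by $y=0$, $(x,v)\in U$.

Choose a linear connection in $T^*M$. Restriction of covectors to the horizontal subspaces is a map $\Pi T^*S\to\Pi T^*M$. We write it as $x^*_a=\xi^\nabla_a$, where $\xi^\nabla_a-\xi_a$ is bilinear in $y$ and $\eta$. We define the \emph{spray} of $P$ to be the odd multivector field
\[
    V=P^a(x,\xi^\nabla)\,y_a
\]
on $S$. It does not depend on coordinates. Our basic equation, for a family of even forms on $S$, is
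\begin{equation}\label{eq.main}
    \der{\om_t}{t}=d\bigl(\lambda-\psi_{\om_t}^*V\bigr)\,.
\end{equation}

\begin{ex}
If $P$ is a bivector, then $V$ is linear in the antimomenta, so it is a vector field on $T^*M$, and $\psi_\om^*V$ is its contraction with $\om$. For closed forms, \eqref{eq.main} becomes $\p_t\om_t=d\lambda+\mathcal L_V\om_t$. Starting from $\om_0=0$ we get $\om_1=\int_0^1(\exp tV)^*d\lambda\;dt$, the formula of~\cite{cm}. If $P$ has terms of degree three or more, the equation is non-linear.
\end{ex}

\begin{thm}\label{thm.main}
Let $P$ be any even multivector field with $P|_M=0$.
\begin{enumerate}
\item[\rm(a)] Equation~\eqref{eq.main} with $\om_0=0$ has a solution near $Y$ for $0\leqslant t\leqslant1$, and its germ is unique. The form $\om=\om_1$ is homotopy symplectic on a neighborhood $S$ of $M$ in $T^*M$. This form and its Legendre transform satisfy
\begin{equation}\label{eq.aty0}
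   \om|_{y=0}=dx^av_a-P(x,v)\,,\qquad \Ph|_{y=0}=P(x,\xi)+\eta^a\xi_a\,.
\end{equation}
\item[\rm(b)] On $U$ there is the identity
\begin{equation}\label{eq.discr}
   (-1)^{\at+1}\,\xi_a\der{\Ph}{y_a}\Big|_{y=\eta=0}=-\frac12\,[P,P]\,.
\end{equation}
\item[\rm(c)] We have $\Ph|_C=c^*P$ near $\{y=\eta=0,\ (x,\xi)\in U\}$ if and only if $[P,P]=0$.
\end{enumerate}
\end{thm}

\begin{coro}
Every flat higher Poisson structure on $M$ has a realization of dimension $2\dim M$.
\end{coro}

For the proof, consider on $\TT S$ the odd function $H=V-\lambda$ and the flow $\Phi_t$ of the even Hamiltonian $h=dH$. Let $I$ be the ideal generated by the $y_a$, and put $w^a=dx^a-P^a(x,\xi)$. Let $E\subset\Pi TC\subset\TT S$ be the preimage of $L_P$ under $\Pi Tc\co\Pi TC\to\TT M$. In coordinates,
\[
   E=\bigl\{\eta=0\,,\ d\eta=0\,,\ dx^a=P^a(x,\xi)\,,\ p_a=-\p_aP(x,\xi)\bigr\}\,.
\]
It is Lagrangian, since locally it is the product of $L_P$ and the zero section of a cotangent bundle.

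\begin{lem}\label{lem.flow}
{\rm(i)} The flow $\Phi_t$ preserves $\Sigma$ and commutes with $d$.

{\rm(ii)} It preserves $\{y=0\}$, and $\Phi_t^*y_a\equiv y_a \bmod I^2$. On $\{y=0\}$ it acts by
\begin{equation}\label{eq.flow}
   (x,v,w,\xi,\eta)\mapsto(x,\,v,\,w,\,\xi+tv,\,\eta+tw)\,,
\end{equation}
and a trajectory there exists as long as $(x,\xi+tv)$ stays in $U$.

{\rm(iii)} The function $H$ vanishes on $E$. If $[P,P]=0$, the flow preserves $E$.
\end{lem}

\begin{proof}
Since $dh=0$, the Hamiltonians $h$ and $\Sigma$ commute. This gives (i).

We have $H\equiv-w^ay_a \bmod I^2$, and therefore $h\equiv h_0:=-w^av_a \bmod I$. The momentum conjugate to $y_a$ is $\pm d\eta^a$. It enters $h$ only through $d\eta^a\,\p V/\p\eta^a$, and $\p V/\p\eta^a\in I^2$. Hence $\dot y_a\in I^2$. At $y=0$ the variation of $h-h_0$ is a combination of the $\delta y_a$, so all variables except $d\eta$ obey the equations of $h_0$. Compare
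\[
  \delta h_0=-\delta(dx^a)\,v_a+\delta(P^a)\,v_a-w^a\,\delta v_a
\]
with $\dot q\,\delta p-\delta q\,\dot p$. We find $\dot x=0$, $\dot v=0$, $\dot\xi=v$, $\dot\eta=w$, and
\[
  \frac{d(dx^b)}{dt}\,\delta\xi_b=\delta_\xi(P^a)\,v_a=\frac{dP^b}{dt}\,\delta\xi_b\,.
\]
Here $\delta_\xi$ varies $\xi$ only, and the last equality is the symmetry of the second derivative of $P$ in the directions $\delta\xi$ and $\dot\xi=v$. So $\dot w=0$, which proves~\eqref{eq.flow}. The derivative of $d\xi$ is a function of $x,\xi,v$, and the derivative of $d\eta$ at $y=0$ does not involve $d\eta$. These remaining variables are thus found by two successive integrations, and (ii) follows.

On $E$ we have $\xi^\nabla=\xi$ and $w=0$, so $H|_E=0$. Also $\Sigma|_E=-\frac12[P,P]$. If this is zero, then $d$ is tangent to $E$ by (A). Hence $h=dH$ vanishes on $E$, and (A) applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
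(a) Let $L_0\cong\Pi TS$ be the zero section of $T^*(\Pi TS)$. On $Y\subset L_0$ we use the coordinates $x,v,w$. By Lemma~\ref{lem.flow} the flow is defined near $Y$ for $0\leqslant t\leqslant1$, and on $\Phi_t(Y)$
\begin{equation}\label{eq.onY}
    \xi=tv\,,\qquad \eta=tw\,,\qquad dx^a=w^a+P^a(x,tv)\,.
\end{equation}
So the projection to $\Pi TS$ maps $\Phi_t(Y)$ diffeomorphically onto $Y$, and the projection to $\Pi T^*S$ maps $\Phi_1(Y)$ diffeomorphically onto $\{y=0,\ (x,\xi)\in U\}$. Since $\Phi_t^*y\equiv y\bmod I^2$, the corresponding projections of $\Phi_t(L_0)$ and $\Phi_1(L_0)$ are local diffeomorphisms at these points. By (C) they become diffeomorphisms onto open sets when $L_0$ is replaced by a neighborhood of $Y$.

Now (B) gives $\Phi_t(L_0)=L_{\om_t}$, with $\om_0=0$, and $\psi_{\om_1}$ is invertible. The function $\Sigma$ is preserved and vanishes on $L_0$, so $d\om_t=0$. For any closed form $\sigma$ the field $d$ is tangent to $L_\sigma$, whence
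\[
   h|_{L_\sigma}=d(H|_{L_\sigma})=d(\psi_\sigma^*V-\lambda)\,.
\]
Thus for closed forms the Hamilton--Jacobi equation is exactly~\eqref{eq.main}. Every solution of~\eqref{eq.main} with $\om_0=0$ is closed, so uniqueness also follows from (B).

On $Y$ the equation reads $\p_t\om_t=\bigl(dx^a-P^a(x,tv)\bigr)v_a$. Integration gives the first formula in~\eqref{eq.aty0}. The second follows from $\Ph=dx^a\xi_a+\eta^av_a-\om$ and $\xi=v$.

(b) Since $d\om=0$, we have $[\Ph,\Ph]=0$. By~\eqref{eq.schouten} and~\eqref{eq.aty0}, the value of $\frac12[\Ph,\Ph]$ at $y=\eta=0$ is $P^a\p_aP+(-1)^{\at+1}\xi_a\,\p\Ph/\p y_a$.

(c) If $\Ph|_C=c^*P$, the left-hand side of~\eqref{eq.discr} vanishes. Conversely, let $[P,P]=0$, and define $K\subset L_0$ by $dx^a=P^a(x,0)$. Since $\p_aP(x,0)=0$, we have $K\subset E$. By Lemma~\ref{lem.flow},
\[
   \Phi_1(K)\subset L_{\Ph}\cap E\,.
\]
The projection of $L_{\Ph}$ to $\Pi T^*S$ therefore embeds $\Phi_1(K)$ in $C$. But $K$ has coordinates $x,y,v$ and $C$ has coordinates $x,y,\xi$, so their dimensions agree and the image is open in $C$. By~\eqref{eq.onY} it contains $\{y=\eta=0,\ (x,\xi)\in U\}$. On this open set, comparison of the equations of $L_{\Ph}$ and $E$ gives
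\[
   \der{\Ph}{\xi_a}=\der{P}{\xi_a}\,,\qquad \der{\Ph}{x^a}=\der{P}{x^a}\,,\qquad \der{\Ph}{y_a}=0\,.
\]
Hence $\Ph|_C-c^*P$ is locally constant there. By~\eqref{eq.aty0} it vanishes at $y=0$.
\end{proof}

\begin{rem}
The function $\om|_{y=0}$ is the one whose critical value in $v$ defines $\check P$. If $P$ is non-degenerate, then at the critical point, which is $\eta=0$, the closedness of $\om$ gives
\[
  d\check P=dx^a\der{\om}{x^a}=-dy_a\der{\om}{y_a}=(-1)^{\at+1}\xi_a\der{\Ph}{y_a}\,.
\]
So~\eqref{eq.discr} turns into~\eqref{eq.kv}. For degenerate $P$ the variables $v$ cannot be eliminated, and we keep them as the differentials of new coordinates. For bivectors, the appearance of the Jacobiator in the first order in $y$ is known from the formal constructions of~\cite{kupriyanov}.
\end{rem}

Flatness was needed for the inclusion $K\subset E$. Without it the corollary is false, as Example~\ref{ex.sharp} will show. One extra odd variable and a different initial form repair it.

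\begin{thm}\label{thm.curved}
Every higher Poisson structure $P$ on $M$ has a realization on a neighborhood of $M$ in $T^*M\times\RR^{0|1}$. Namely, let $\theta$ be the odd coordinate, $\tau=d\theta$ and $P_0=P|_M$. The realization is the value at $t=1$ of the solution of~\eqref{eq.main}, in the region $\tau>0$, with the initial form
\begin{equation}\label{eq.initial}
    \om_0=-d\Bigl(\frac{\theta P_0}{\tau}\Bigr)+\frac12(\tau-1)^2\,.
\end{equation}
\end{thm}

\begin{proof}
The form $\om_0$ is closed. Put $\kappa_a=-\p_aP_0\,\theta/\tau$. As $\theta^2=0$, we have
\[
  P(x,\kappa)=P_0+P^a(x,0)\kappa_a=P_0-\tfrac12[P,P]|_M\,\theta/\tau=P_0\,.
\]
Hence $\om_0=dx^a\kappa_a-P(x,\kappa)+\frac12(\tau-1)^2$, and
\[
 \delta\om_0=\delta(dx^a)\,\kappa_a-\delta x^a\,(\p_aP)(x,\kappa)+\bigl(dx^a-P^a(x,\kappa)\bigr)\delta\kappa_a+(\tau-1)\,\delta\tau\,.
\]
The equations of $C$ now include $\theta^*=0$, and those of $E$ include $\theta^*=d\theta^*=0$. Define $K\subset L_{\om_0}$ by $\tau=1$ and $dx^a=P^a(x,\kappa)$. The last two terms of $\delta\om_0$ vanish on $K$. So on $K$ we have $\xi=\kappa$ and $p_a=-\p_aP(x,\xi)$, and all other momenta are zero. Thus $K\subset E$. Moreover $\dim K=\dim C$, since $K$ has coordinates $x,y,\theta,v$.

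The Hamiltonian $h$ does not contain the four new variables. They are constant along its flow, and Lemma~\ref{lem.flow} remains true. Instead of~\eqref{eq.onY} we get
\[
   \xi=\kappa+tv\,,\qquad \eta=tw\,,\qquad dx^a=w^a+P^a(x,\kappa+tv)\,,\qquad \theta^*\equiv\tau-1 \bmod \theta\,.
\]
The coordinate $\theta$ is unchanged and $\kappa\equiv0\bmod\theta$. So at $y=0$ the projection to $\Pi TS$ is again a diffeomorphism for every $t$, and for $t=1$ the projection to $\Pi T^*S$ is a diffeomorphism onto $\{y=0,\ (x,\xi)\in U,\ \theta^*>-1\}$. As in part (a) we obtain a homotopy symplectic form $\om=\om_1$, with
\[
   \om|_{y=0}=dx^a(\kappa_a+v_a)-P(x,\kappa+v)+\tfrac12(\tau-1)^2\,.
\]
As in part (c), $\Phi_1(K)$ projects onto an open subset of $C$ containing all its points with $y=0$ and $(x,\xi)\in U$, and $\Ph|_C-c^*P$ is locally constant there. Over these points $\tau=1$ and $\xi=\kappa+v$, so $\Ph=dx^a\xi_a-\om=P(x,\xi)$.
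\end{proof}

\section{Examples}

In the first three examples $M$ is a coordinate domain with the trivial connection, so $\xi^\nabla=\xi$.

\begin{ex}
Let $P=P(x^*)$ have constant coefficients, with $P(0)=0$. The solution is $\om_t=t\,dx^av_a-P(tv)$, and formulas~\eqref{eq.aty0} hold for all $y$. A component of $P$ of degree $k$ contributes a $k$-form to $\om$.
\end{ex}

\begin{ex}
Let $P=Q^a(x)x^*_a$ for an odd vector field $Q$. Then $V=Q^ay_a$, and
\[
   \om=d\lambda-d(Q^ay_a)\,,\qquad \Ph=(\eta^a+Q^a)(\xi_a+\p_aQ^b\,y_b)\,.
\]
Hence $\Ph|_{\eta=0}=P+Q^a\p_aQ^b\,y_b$. We have a realization exactly when $Q^2=0$.
\end{ex}

\begin{ex}
Let $P=x^aq_a(x^*)$, with $q_a(0)=0$ and $[P,P]=0$. This is the linear structure on the dual of an $L_\infty$-algebra. Write $\delta q_a=q_a^b\,\delta x^*_b$, and look for $\om_t=d(x^a\mu_a)$, where the $\mu_a$ depend on $t$, $y$ and $dy$. Then $\xi_a=\mu_a$, and~\eqref{eq.main} is satisfied if
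\[
    \dot\mu_a=v_a-q_a^b(\mu)\,y_b\,,\qquad \mu|_{t=0}=0\,.
\]
At $t=1$ the relation $p_a=-\p_aP$ on $\Phi_1(K)$ becomes the Maurer--Cartan equation $d\mu_a=-(-1)^{\at}q_a(\mu)$. For a Lie algebra, $\mu$ is the Maurer--Cartan form in exponential coordinates and $\om$ is the canonical form on the cotangent bundle of the group, up to sign conventions.

For a specific case, take coordinates $x^i,u$, with $u$ even, and $P=uF(x^*_i)$, where $F$ is an even homogeneous polynomial of degree $k\geqslant 3$. There is no binary bracket at all, so $P$ has no Legendre transform. Our equation gives
\[
    \om=d\lambda-\frac1k\,d\bigl(uF^i(v)\,y_i\bigr)\,.
\]
No symplectic $2$-form could realize this $P$, because its $k$-ary bracket would be zero.
\end{ex}

\begin{ex}\label{ex.sharp}
Suppose the binary bracket of $P$ is zero. In any realization the differentials of the $s^*x^a$ span an isotropic subspace for the non-degenerate binary bracket of $\Ph$. So $\dim S\geqslant2\dim M$, in both the even and the odd part. Taking $P=0$ shows that the dimension in Theorem~\ref{thm.main} is optimal.

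Now let $M$ be an ordinary $n$-dimensional manifold and $P=f$ a function on $M$ with $df\neq0$. Clearly $[P,P]=0$. If $S$ were purely even, then $\Ph=s^*f+\Ph_2+\Ph_4+\ldots$, and the component of degree one in $[\Ph,\Ph]=0$ would give $[\Ph_2,s^*f]=0$. This contradicts the non-degeneracy of $\Ph_2$. Hence every realization has dimension at least $2n|1$, the value given by Theorem~\ref{thm.curved}.
\end{ex}

\section{Equivalence of realizations}

In this section $P$ is a flat higher Poisson structure. How far is a realization determined by $P$? In the classical case a realization with a Lagrangian section is unique near that section up to a diffeomorphism~\cite{cdw}. Diffeomorphisms are now too few. For instance, $P=0$ is realized by $\Ph=\eta^a\xi_a+F(\xi,\eta)$ for any even $F$ of order at least three that vanishes for $\xi=0$ and for $\eta=0$, and no change of coordinates removes the higher brackets. We therefore use \emph{canonical transformations} of $\Pi T^*S$, that is, diffeomorphisms preserving the Schouten bracket.

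\begin{de}
A section $e\co M\to S$ of a realization is \emph{Lagrangian} if $\dim S=2\dim M$ and $\Ph$ vanishes on the conormal bundle of $e(M)$ in $\Pi T^*S$. Two realizations with Lagrangian sections are \emph{equivalent} if there is a germ along $e(M)$ of a canonical transformation $\Psi\co\Pi T^*S\to\Pi T^*S'$ which matches the conormal bundles and satisfies
\[
   \Psi\circ e=e'\,,\qquad \Psi^*\Ph'=\Ph\,,\qquad \Psi(C)=C'\,,\qquad c'\circ\Psi|_C=c\,.
\]
\end{de}

The last two conditions imply that $\Psi$ takes $S$ to $S'$ and that its restriction to $S$ is a map over $M$. By~\eqref{eq.aty0}, the zero section of $T^*M$ is Lagrangian for the realization of Theorem~\ref{thm.main}.

\begin{thm}\label{thm.unique}
Any two realizations of $P$ with Lagrangian sections are equivalent. In particular, the realization of Theorem~\ref{thm.main} is independent of the connection up to equivalence.
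\end{thm}

\begin{coro}
Germs along $M$ of flat higher Poisson structures are in one-to-one correspondence with equivalence classes of homotopy symplectic manifolds fibered over $M$, with a Lagrangian section, for which $\Ph|_C$ is a pull-back by $c$.
\end{coro}

Indeed, if $\Ph|_C=c^*P$, then $c^*[P,P]=[\Ph,\Ph]|_C=0$ by~\eqref{eq.schouten}, and $P$ is flat because $\Ph$ vanishes on $e(M)$. The rest of the corollary is Theorems~\ref{thm.main} and~\ref{thm.unique}. To prove the latter we need a version of Moser's argument.

\begin{lem}\label{lem.moser}
Let $\sigma_r$, $0\leqslant r\leqslant1$, be closed even forms whose Legendre transforms $R_r$ are defined near a submanifold $X\subset\Pi T^*S$. Suppose that $\p_r\sigma_r=d\beta_r$ and that $G_r=\f_{R_r}^*\beta_r$ vanishes to second order on $X$. Then the Hamiltonian flow $\Psi_r$ of $G_r$ is defined near $X$ for $0\leqslant r\leqslant1$, fixes $X$ pointwise, and satisfies $\Psi_r^*R_r=R_0$.
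\end{lem}

\begin{proof}
The function $G_r$ is odd. We choose the sign of its Hamiltonian vector field, which is even, so that it takes an even $R$ to $[R,G_r]$. This field vanishes on $X$, so its flow exists near $X$. Since $R_r$ is the critical value of $dz^Az^*_A-\sigma_r$, we have $\p_rR_r=-\f_{R_r}^*d\beta_r$. The field $d$ is tangent to $L_{R_r}$ and restricts to $[R_r,\ ]$ by~\eqref{eq.schouten}, so $\p_rR_r=-[R_r,G_r]$ (compare~\cite[Theorem~1]{kv}). Hence $\p_r(\Psi_r^*R_r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.unique}]
We join an arbitrary realization $\om',\Ph'$ with a Lagrangian section to the realization $\om$ of Theorem~\ref{thm.main}.

\emph{Step 1: normalization.} By a fiberwise tubular neighborhood, we may assume that $S'$ is a neighborhood of the zero section in a vector bundle over $M$. At $y=0$, the function $\Ph'-P(x,\xi)$ vanishes for $\eta=0$ and for $\xi=0$. Its quadratic part is therefore a pairing of $\eta$ with $\xi$. This pairing is non-degenerate, because $\Ph'$ is non-degenerate and $\dim S'=2\dim M$. We use it to identify the bundle with $T^*M$. Then $S'=S$ near $M$, and
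\begin{equation}\label{eq.normal}
    \Ph'|_{y=0}=P(x,\xi)+\eta^a\xi_a+(\text{terms of order}\geqslant3\text{ in }\xi,\eta)\,.
\end{equation}
The part of $L_{\Ph'}$ over $M$ is
\[
   \Mh=\{y=0\,,\ v=0\,,\ dx^a=P^a(x,0)\}\subset\Pi TS=L_0\,.
\]
All that follows takes place near $\Mh$, and $O(2)$ denotes terms vanishing on it to second order. By~\eqref{eq.normal}, on $L_{\om'}\cap\{y=0\}$ we have
\begin{equation}\label{eq.linear}
    \xi=v+O(2)\,,\qquad \eta=w+O(2)\,.
\end{equation}
As $\Ph'$ vanishes on $\{y=\xi=0\}$, the map $\f_{\Ph'}$ takes this submanifold into $\{y=v=0\}$, and by dimension onto a neighborhood of $\Mh$ in it. There $\om'=dx^a\xi_a+\eta^av_a-\Ph'=0$.

Note also that $\Mh$ is cut out of $E$ by $y=dy=\xi=d\xi=0$, so its ideal $J$ is preserved by $d$. Since $H\in J^2$, we get $h\in J^2$. Hence $\Phi_t$ fixes $\Mh$ pointwise.

\emph{Step 2: a path of non-degenerate forms.} Let $m_r$ be the map $y\mapsto ry$, $0\leqslant r\leqslant1$. The forms $m_r^*\om'$ are closed, and $m_0^*\om'=0$ by Step~1. On $L_{m_r^*\om'}$ the momenta $\xi_a,p_a$ are the pull-backs of those on $L_{\om'}$, while $\eta^a,d\eta^a$ are $r$ times the pull-backs. So at $y=0$ we have $\xi=rv+O(2)$ and $\eta=rw+O(2)$, and $x,v,w$ are coordinates. By~\eqref{eq.flow}, on $\Phi_t(L_{m_r^*\om'})\cap\{y=0\}$,
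\[
    \xi=(r+t)v+O(2)\,,\qquad \eta=(r+t)w+O(2)\,,\qquad dx^a=w^a+P^a(x,\xi)\,.
\]
As in the proof of Theorem~\ref{thm.main}(a), it follows that $\Phi_t(L_{m_r^*\om'})=L_{\om_{r,t}}$ near $\Mh$, where the closed form $\om_{r,t}$ solves~\eqref{eq.main} with initial value $m_r^*\om'$, and that $\om_{r,t}$ is non-degenerate if $r+t>0$. Put $\sigma_r=\om_{r,1-r}$. Then $\sigma_0=\om$ and $\sigma_1=\om'$.

Define $K_r\subset L_{m_r^*\om'}$ by the equations $m_r^*(\p\om'/\p dy_a)=0$. By~\eqref{eq.linear} their left-hand sides are $w^a+O(2)$ at $y=0$. So $K_r$ is a submanifold containing $\Mh$, and $\dim K_r=\dim C$. Because $\om'$ is a realization, $L_{\om'}\cap\{\eta=0\}\subset E$. The above description of the momenta then gives $K_r\subset E$. Hence $\Phi_{1-r}(K_r)$ lies in $L_{\sigma_r}\cap E$ and projects onto a neighborhood of $M$ in $C$.

\emph{Step 3: a primitive.} Cartan's formula for the Euler field gives
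\[
    \p_r(m_r^*\om')=d\gamma_r\,,\qquad \gamma_r=y_a\,m_r^*\Bigl(\der{\om'}{dy_a}\Bigr)\,.
\]
Let $\chi_{r,t}$ be the map $\Phi_t\co L_{m_r^*\om'}\to L_{\om_{r,t}}$, regarded as a diffeomorphism between open sets of $\Pi TS$. It commutes with $d$, by Lemma~\ref{lem.flow}(i) and (A). Differentiating the Hamilton--Jacobi equation in $r$ shows that $\p_r\om_{r,t}$ is constant along the characteristics, that is, $\chi_{r,t}^*\p_r\om_{r,t}=d\gamma_r$. Consequently
\[
    \p_r\sigma_r=d\beta_r\,,\qquad \beta_r=(\chi_{r,1-r}^{-1})^*\gamma_r+H|_{L_{\sigma_r}}\,.
\]
Each summand vanishes on $\Phi_{1-r}(K_r)$, vanishes for $y=0$, and vanishes to second order on $\Mh$. So the function $G_r$ of Lemma~\ref{lem.moser} vanishes on $C$, vanishes for $y=0$, and vanishes to second order on $M$.

The lemma gives a canonical transformation $\Psi_1$ fixing $M$, with $\Psi_1^*\Ph'=\Ph$. Since $G_r$ lies in the ideal generated by the $\eta^a$, its Hamiltonian field along $C$ is a combination of the $\p/\p y_a$. Thus $\Psi_1$ preserves $C$ and $c$. It preserves the Lagrangian submanifold $\{y=\xi=0\}$ by (A).
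\end{proof}

If a canonical transformation is not required to respect $C$, it can remove the higher brackets on $S$ altogether.

\begin{thm}\label{thm.strict}
Let $\Ph$ be the realization of Theorem~\ref{thm.main}, with $S$ sufficiently small. There is a canonical transformation, defined near the zero section of $\Pi T^*S$ and identical on it, which takes $\Ph$ to $Q^Az^*_A+\pi$. Here $\pi$ is the Poisson bivector of an ordinary even symplectic $2$-form on $S$, and $Q$ is a homological vector field preserving it.
\end{thm}

\begin{proof}
Put $Q^A=\Ph^A(z,0)$. Since $\Ph$ is flat and $[\Ph,\Ph]=0$, the field $Q=Q^A\p_A$ is homological. By~\eqref{eq.aty0} it is tangent to $\{y=0\}$. Let $T$ be the substitution $dz^A\mapsto dz^A+Q^A$ in forms. Checking on $z^A$ and $dz^A$, we find
\[
    TdT^{-1}=d+\mathcal L\,,\qquad \mathcal L=Q^A\p_A-dQ^A\der{}{dz^A}\,.
\]
The operator $\mathcal L$ preserves the degree in $dz$ and the ideal $I$. The form $T\om$ vanishes to second order at $dz=0$, and its quadratic part is non-degenerate.

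By~\eqref{eq.main}, $\om=d\alpha$, where $\alpha=\int_0^1(\lambda-\psi_{\om_t}^*V)\,dt\in I$. Write $T\alpha=\alpha_0+\alpha_1+\alpha_+$, where the terms have degree $0$, degree $1$ and order at least $2$ in $dz$. The components of degrees $0$ and $1$ in $T\om=(d+\mathcal L)T\alpha$ vanish, which leaves
\[
    T\om=d\alpha_1+(d+\mathcal L)\alpha_+\,.
\]
The quadratic part of the second summand is that of $\mathcal L\alpha_+$, so it lies in $I$. Consider the closed forms $\sigma_r=\om-(1-r)\,d(T^{-1}\alpha_+)$. Each $T\sigma_r$ vanishes to second order at $dz=0$, and over $M$ it has the same quadratic part as $T\om$. After shrinking $S$, the Legendre transforms $R_r$ are therefore defined near the whole zero section, and $\f_{R_r}$ maps that section to the graph of $Q$. The form $\beta_r=T^{-1}\alpha_+$ vanishes to second order on this graph. Thus Lemma~\ref{lem.moser} applies with $X=S$.

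Finally, $T\sigma_0=d\alpha_1$ is a symplectic $2$-form, and $R_0=Q^Az^*_A+\pi$, where $\pi$ is its bivector. The equation $[R_0,R_0]=0$ shows that $Q$ preserves $\pi$.
\end{proof}

\begin{coro}
For a flat higher Poisson structure, the injection $s^*\co\fun(M)\to\fun(S)$ is the linear term of an $L_\infty$-morphism from the brackets of $P$ to the differential Poisson algebra defined by $Q$ and $\pi$.
\end{coro}

\begin{proof}
We use a theorem of Cattaneo and Sch\"atz~\cite[Theorem~3.2 and \S3.2]{cs}. In our situation it says the following. Let $R_r$ be higher Poisson structures related by the flow of Hamiltonians $G_r$ vanishing on the zero section, and suppose that the linear equation $\dot f=\pm[G_r,f]|_S$ induced on $\fun(S)$ has only the zero solution with zero initial value. Then the $L_\infty$-algebras of the $R_r$ are isomorphic, and the linear term of the isomorphism is the evolution operator of that equation. (It is stated for $\mathbb Z$-gradings, but its formulas depend only on parities.) Our $G_r$ vanish to second order on $S$, so the equation is $\dot f=0$ and the linear term is the identity. It remains to compose this isomorphism with $s^*$, which takes the brackets of $P$ to those of $\Ph$.
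\end{proof}

\section{Discussion}

The forms of Theorems~\ref{thm.main} and~\ref{thm.curved} depend only on $P$ and the connection, so their germs are invariant under every diffeomorphism preserving both. Several questions are left open here. We have proved uniqueness only for flat structures. In the presence of a $0$-bracket, one first has to decide what replaces a Lagrangian section. Further, a classical realization with a Lagrangian section is a local symplectic groupoid. Since $\Phi_t$ is not induced by a flow on $S$, we expect the target map and the multiplication to become thick morphisms in the sense of~\cite{nonlinear,kv2}, but we have not constructed them. Finally, it would be natural to look for analogs of~\eqref{eq.main} for higher odd brackets and for Lie algebroids.

\end{document}
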